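\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Conf}{\mathrm{Conf}_2}

\title{Homotopy groups of simply connected manifolds\\ and the top cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the homotopy groups of a closed simply connected manifold do not depend on the attaching map of its top cell, away from a finite set of primes which depends only on the dimension and the punctured manifold. In fact the $p$-completed loop space does not depend on it. No assumption is made on connectivity, dimension or cell structure. When the top cell is inert at a prime $p$, whatever its size, we show that the $p$-completed loop spaces of the manifold and of the punctured manifold determine each other. We deduce a cancellation theorem for loop spaces of connected sums.
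\end{abstract}

\tableofcontents

\section{Introduction}

Attaching a single cell to a space usually changes its homotopy groups in infinitely many degrees, and the result is very sensitive to the attaching map. The spaces $S^2\times S^2$ and $S^2\vee S^2\vee S^4$ have the same $3$-skeleton, yet the first has rational homotopy of total rank four and the second of infinite rank. A closed simply connected $n$-manifold $M$ arises in this way from the punctured manifold $M^\circ=M\setminus\{pt\}$:
$$M\simeq M^\circ\cup_\alpha e^n .$$
The class $\alpha$ carries, among other things, the Poincar\'e pairing of $M$.

It is therefore surprising that the homotopy groups of a simply connected $4$-manifold depend only on its second Betti number \cite{DuLi05}, and so not on $\alpha$. Basu and Basu \cite{BaBa18} and Beben and Theriault \cite{BeTh14} explained this by homotopy theory. They extended it to $(m-1)$-connected $2m$-manifolds with middle Betti number at least $2$, and to connected sums of sphere products. Loop space decompositions have since been found for various $(m-1)$-connected $(2m+1)$-manifolds \cite{BeWu15,Ba19,BeTh22,HuTh22}, and for classes of manifolds for which $M^\circ$ is a co-$H$-space \cite{StTh25}. In all of this work one writes $\Omega M$ explicitly in terms of familiar spaces and observes that the answer does not involve $\alpha$. This method cannot apply to all manifolds, whose loop spaces are at least as complicated as those of arbitrary simply connected finite complexes (cf.\ Example \ref{wild}).

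In this paper we show that the phenomenon is nevertheless completely general. Manifolds are piecewise linear, so smooth manifolds are included. We write $Y\simeq_p Z$ if the $p$-completions of $Y$ and $Z$ are homotopy equivalent. We prove the following result (cf.\ Theorem \ref{main}).

\begin{thma}
Let $M$ be a closed simply connected $n$-manifold. There is a finite set of primes $\Pi$, depending only on $n$ and the homotopy type of $M^\circ$, such that for every closed simply connected $n$-manifold $N$ with $N^\circ\simeq M^\circ$:\\
\textup{(a)} $\Omega M\simeq_p\Omega N$ for all $p\notin\Pi$;\\
\textup{(b)} $\pi_j M\otimes\Z[\Pi^{-1}]\cong\pi_j N\otimes \Z[\Pi^{-1}]$ for all $j$.
\end{thma}

Some primes have to be excluded in general (cf.\ Example \ref{three}). We do not determine the smallest possible set $\Pi$. At the primes in $\Pi$ our only result is the next one.

A map $f:A\to X$ with mapping cone $C$ is called {\it inert at $p$} if $\Omega X\to\Omega C$ has a right homotopy inverse after localization at $p$. The following holds at every prime (cf.\ Theorem \ref{inertcancel}).

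\begin{thmb}
Let $A$, $X$, $X'$ be simply connected of finite type. Let $f:A\to X$ and $f':A\to X'$ be inert at $p$, with mapping cones $C$ and $C'$. Then
$$\Omega C\simeq_p\Omega C'\quad\text{if and only if}\quad \Omega X\simeq_p\Omega X'.$$
In particular, all inert maps $A\to X$ have mapping cones with the same $p$-completed loop space.
\end{thmb}

Call a manifold {\it monogenic} if its rational cohomology algebra has a single generator. For connected sums we obtain the following (cf.\ \S\ref{sums}). Part (a) extends Theorem B(a) of \cite{BaBa18} from sphere products to arbitrary summands, at almost all primes.

\begin{thmc}
Let $M$, $M'$, $N$ be closed oriented simply connected $n$-manifolds. For all but finitely many primes $p$:\\
\textup{(a)} $\Omega(M\# N)\simeq_p\Omega(M\#(-N))$;\\
\textup{(b)} if none of $M$, $M'$, $N$ is monogenic, then $\Omega(M\#N)\simeq_p\Omega(M'\#N)$ if and only if $\Omega M\simeq_p\Omega M'$.
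\end{thmc}

The proof of Theorem A has two steps. If $\alpha$ is inert, a splitting due to Beben and Theriault \cite{BeTh22} shows that $Y=\Omega M$ satisfies
\begin{equation}\label{eqn}
Y\times\Omega(S^{n-1}\wedge Y_+)\simeq\Omega M^\circ .
\end{equation}
This is normally used to compute the right hand side from $Y$. We read it as an equation for the unknown $Y$, and use Gray's Krull--Schmidt theorem for $H$-spaces \cite{Gr06} to show that it has at most one $p$-complete solution. No description of the solution is needed.

The second step is to show that all the attaching maps in question are inert away from one finite set of primes (Theorem \ref{uniform}). Halperin and Lemaire \cite{HaLe87} proved that the top cell of a non-monogenic manifold is rationally inert; their theorem gives the equality of the ranks in Theorem A(b). F\'elix and Tanr\'e \cite{FeTa92} studied the corresponding statement in loop space homology at large primes. Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST} prove inertness at large primes under additional homological hypotheses. Since we need it for all non-monogenic manifolds, and uniformly, we give a direct proof. The idea comes from coincidence theory: a loop can be moved off a point if it can be moved off a second loop which lies in a low-dimensional sphere.

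\medskip
\noindent{\bf Organization of the paper}: In \S\ref{cancel} we prove a cancellation lemma for $H$-spaces and deduce Theorem B. In \S\ref{moving} we give a geometric criterion for lifting loops to the punctured manifold. In \S\ref{closed} we verify this criterion and prove Theorem A. Applications and examples are in \S\ref{apps}.

\section{Cancellation for $H$-spaces}\label{cancel}

\subsection{The Krull--Schmidt theorem}

In this subsection all spaces are $p$-completed. An {\it $H$-space} means a connected $p$-complete $H$-space whose homotopy groups are finitely generated $\Z_p$-modules. Equivalences are not required to preserve multiplications.

\begin{theorem}[Gray \cite{Gr06}]\label{KS}
Every $H$-space is homotopy equivalent to a weak product of atomic $H$-spaces. The non-contractible factors are unique up to order and homotopy equivalence.
\end{theorem}

For $k\ge1$ let $Y[k]$ be the product of those atomic factors of $Y$ whose first non-zero homotopy group lies in degree $k$. There are finitely many of them, since each contributes a non-zero summand to $\pi_kY$. By Theorem \ref{KS}, the space $Y[k]$ depends only on the homotopy type of $Y$, and
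$$Y\simeq\prod_k Y[k],\qquad (Y\times Z)[k]\simeq Y[k]\times Z[k].$$
Counting multiplicities shows that $Y[k]\times Z[k]\simeq Y'[k]\times Z[k]$ implies $Y[k]\simeq Y'[k]$.

Let $T$ be a rule which assigns an $H$-space $T(Y)$ to each $H$-space $Y$, depending only on the homotopy type of $Y$. We say that $T$ {\it raises connectivity} if, for all $H$-spaces $B$ and $C$ with $C$ being $(k-1)$-connected, there is a $k$-connected $H$-space $D$ with $T(B\times C)\simeq T(B)\times D$.

\begin{lemma}\label{unique}
Suppose that $T$ raises connectivity. If $Y\times T(Y)\simeq Y'\times T(Y')$, then $Y\simeq Y'$.
\end{lemma}

\begin{proof}
We prove $Y[k]\simeq Y'[k]$ by induction on $k$. Assume this in degrees less than $k$ and put $B=\prod_{j<k}Y[j]$, a point if $k=1$. Then $Y\simeq B\times C$ and $Y'\simeq B\times C'$, where $C$ and $C'$ are $(k-1)$-connected. A $k$-connected $H$-space $D$ has $D[k]\simeq *$, so
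$$T(Y)[k]\simeq T(B)[k]\simeq T(Y')[k].$$
The hypothesis now gives $Y[k]\times T(B)[k]\simeq Y'[k]\times T(B)[k]$, and we cancel.
\end{proof}

\begin{lemma}\label{raises}
The following rules raise connectivity.\\
\textup{(i)} $T(Y)=\Omega(A\wedge Y_+)$, where $A$ is simply connected of finite type.\\
\textup{(ii)} $T(Y)=Z\times\Omega\Sigma(Y\wedge Z)$, where $Z$ is an $H$-space.
\end{lemma}

\begin{proof}
Write $U(Y)$ for $A\wedge Y_+$ in case (i) and for $\Sigma(Y\wedge Z)$ in case (ii). These spaces are simply connected. The inclusion $U(B)\to U(B\times C)$ has a retraction, induced by the projection. Its cofibre is $A\wedge B_+\wedge C$ or $\Sigma(B_+\wedge C\wedge Z)$, and both are $(k+1)$-connected. Hence the inclusion is onto on $\pi_i$ for $i\le k+1$, and the fibre $F$ of the retraction is $(k+1)$-connected. A fibration with a section splits after looping, so $\Omega U(B\times C)\simeq\Omega U(B)\times\Omega F$. Take $D=\Omega F$.
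\end{proof}

\subsection{Inert maps}

The next splitting is due to Beben and Theriault \cite{BeTh22}. We include the short proof.

\begin{prop}\label{split}
Let $f:A\to X$ be a map of simply connected spaces with mapping cone $C$. If $f$ is inert at $p$, then after localization at $p$
$$\Omega X\simeq\Omega C\times\Omega\big(A\wedge(\Omega C)_+\big).$$
\end{prop}

\begin{proof}
Localize at $p$. Put $G=\Omega C$ and let $F$ be the fibre of $X\to C$; it is simply connected. Inertness gives $\Omega X\simeq G\times\Omega F$, and shows that the connecting map $\partial:G\to F$ is null homotopic.

Pull back the path fibration of $C$ over the decomposition $C=X\cup \mathrm{Cone}(A)$. This gives a map $\theta:A\times G\to F$, restricting to $\partial$ on $*\times G$, such that the homotopy pushout of $\theta$ and the projection $A\times G\to G$ is contractible. By the Mayer--Vietoris sequence, $\theta_*$ maps the kernel of $H_*(A\times G)\to H_*(G)$ isomorphically onto $\widetilde H_*(F)$. This kernel also maps isomorphically onto $\widetilde H_*(A\wedge G_+)$. Since $\partial$ is null, $\theta$ factors through a map $A\wedge G_+\to F$. That map is a homology isomorphism of simply connected spaces, hence an equivalence.
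\end{proof}

\begin{theorem}\label{inertcancel}
In the situation of Theorem B, $\Omega C\simeq_p\Omega C'$ if and only if $\Omega X\simeq_p\Omega X'$.
\end{theorem}

\begin{proof}
Complete at $p$ and put $T(Y)=\Omega(A\wedge Y_+)$. By Proposition \ref{split},
$$\Omega X\simeq\Omega C\times T(\Omega C),\qquad \Omega X'\simeq\Omega C'\times T(\Omega C').$$
This gives one implication. The other follows from Lemmas \ref{unique} and \ref{raises}(i).
\end{proof}

\section{Moving Loops off a Point}\label{moving}

Throughout this section $M$ is a closed simply connected manifold of dimension $n\ge4$, and $p$ is a prime. We say that a map $Z\to\Omega M_{(p)}$ {\it lifts} if it factors up to homotopy through $\Omega M^\circ_{(p)}$. The top cell is inert at $p$ exactly when the identity lifts. Products and inverses of maps which lift again lift. A map $S^m\to M$ with $m<n$ may be assumed to miss a point, so its adjoint $S^{m-1}\to\Omega M$ lifts.

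\subsection{The configuration space}

Let $\Conf(M)\subset M\times M$ be the complement of the diagonal. The second projection $\Conf(M)\to M$ is a fibration with fibre $M^\circ$, and the first projection restricts on this fibre to the inclusion $M^\circ\to M$ \cite{FaNe62}. In particular $\Conf(M)$ is simply connected.

\begin{lemma}\label{disjoint}
Let $A$ be simply connected. Let $\pi:A\to M$, $f:S^k\to M$ and $\varphi:A\to S^k_{(p)}$ be maps, where $2\le k<n$. Suppose that
$$(\pi,f\varphi):A\longrightarrow (M\times M)_{(p)}$$
factors up to homotopy through $\Conf(M)_{(p)}$. Then $\Omega\pi$ lifts.
\end{lemma}

\begin{proof}
Localize at $p$. Consider the homomorphism of groups
$$[\Omega A,\Omega\Conf(M)]\longrightarrow[\Omega A,\Omega M]\times[\Omega A,\Omega M].$$
Its image contains $(\Omega\pi,\Omega(f\varphi))$ by assumption. It also contains $(1,\Omega(f\varphi))$, because $f$ may be assumed to miss a point. So it contains $(\Omega\pi,1)$. A preimage of this element is killed by the second projection, and therefore comes from $[\Omega A,\Omega M^\circ]$.
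\end{proof}

\subsection{The neighbourhood of a singular sphere}

The spheres that we shall use need not be homotopic to embeddings. The following lemma takes care of their double points.

\begin{lemma}\label{nbhd}
Let $2\le k\le n-2$. Every element of $\pi_kM$ is represented by a map $f:S^k\to M$ for which there are a regular neighbourhood $W$ of $f(S^k)$ and a map $r:W\to S^k$ with the following properties.\\
\textup{(i)} With any coefficients, $f^*:H^i(W)\to H^i(S^k)$ is an isomorphism for $i\ge 2k-n+2$.\\
\textup{(ii)} $f(r(y))\ne y$ for all $y\in W$.\\
\textup{(iii)} The composite $rf:S^k\to S^k$ has degree $\pm1$.
\end{lemma}

\begin{proof}
Let $f$ be piecewise linear and in general position \cite[Ch.\ 5]{RoSa72}. Its singular set $D$, the closure of the set of points $w$ with $f^{-1}f(w)\neq\{w\}$, is a subpolyhedron of dimension at most $2k-n$. We have $f^{-1}f(D)=D$. With $Y=f(S^k)$, the map $f:(S^k,D)\to(Y,f(D))$ is a relative homeomorphism. As $D$ and $f(D)$ have dimension at most $2k-n$, the exact sequences of the two pairs give (i) for $Y$, and hence for any regular neighbourhood of $Y$.

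Choose $w_0\in S^k\setminus D$. The projection $\Conf(S^k)\to S^k$ has contractible fibres, so the section $w\mapsto(w,w_0)$ over $D$ extends over $S^k$. This gives a map $\rho:S^k\to S^k$ without fixed points which is equal to $w_0$ on $D$. It has degree $\pm1$, and it factors as $\rho=rf$ with $r:Y\to S^k$.

If $y\in f(D)$, then $f(r(y))=f(w_0)\notin f(D)$. If $y=f(w)$ with $w\notin D$, then $f(r(y))=y$ would force $\rho(w)=w$. So (ii) holds on $Y$. By compactness it still holds after $r$ is extended over a small enough regular neighbourhood $W$.
\end{proof}

\begin{prop}\label{criterion}
Let $f$, $W$, $r$ be as in Lemma \ref{nbhd}. Let $\pi:A\to M$ be a fibre bundle whose total space is a simply connected closed manifold, and put $A_W=\pi^{-1}(W)$. If
$$r\pi:A_W\longrightarrow S^k_{(p)}$$
extends over $A$, then $\Omega\pi$ lifts.
\end{prop}

\begin{proof}
Let $M_0$ be the closure of $M\setminus W$. For $S=S^k$ or $S^k_{(p)}$, let $\mathcal C(S)$ be the homotopy pushout of
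$$M_0\times S\longleftarrow\partial W\longrightarrow W,$$
where the left hand map is $y\mapsto(y,r(y))$. There is a natural map $\mathcal C(S)\to M\times S$, given by the inclusion on $M_0\times S$ and by $y\mapsto (y,r(y))$ on $W$.

The composite of $\mathcal C(S^k)\to M\times S^k$ with $1\times f$ takes values in $\Conf(M)$. On $M_0\times S^k$ this holds because $M_0$ misses $f(S^k)$, and on $W$ it is Lemma \ref{nbhd}(ii). The map $\mathcal C(S^k)\to\mathcal C(S^k_{(p)})$ is a $\Zp$-homology isomorphism, so it induces a bijection on homotopy classes of maps into any simply connected $p$-local space. It follows that
$$\mathcal C(S^k_{(p)})\longrightarrow M\times S^k_{(p)}\longrightarrow(M\times M)_{(p)}$$
factors up to homotopy through $\Conf(M)_{(p)}$.

Let $\varphi:A\to S^k_{(p)}$ extend $r\pi$. The maps $(\pi,\varphi)$ on $\pi^{-1}(M_0)$ and $\pi$ on $A_W$ together factor $(\pi,\varphi):A\to M\times S^k_{(p)}$ through $\mathcal C(S^k_{(p)})$, up to homotopy. Now apply Lemma \ref{disjoint}.
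\end{proof}

\section{Homotopy Groups of Closed Manifolds}\label{closed}

A closed simply connected manifold of dimension $2$ or $3$ is a homotopy sphere, so we assume $n\ge4$. Fix a closed simply connected $n$-manifold $M$ and put $X=M^\circ$. A {\it closing} of $X$ is a closed simply connected $n$-manifold $N$ together with a homotopy equivalence $X\simeq N^\circ$. For any closing and any coefficients, $H^i(N)\cong H^i(X)$ when $i<n$. We shall make all our choices using $M$, and check that they work for every closing.

\subsection{The first relation in cohomology}

Suppose that $M$ is not monogenic, and let $(\Lambda V,d)$ be its minimal Sullivan model \cite{FHT01}. Let $k$ be the least odd integer with $V^k\ne0$; it exists because $H^*(M;\Q)$ is finite dimensional. Let $x_1,\dots,x_q$ be a homogeneous basis of $V^{<k}$, with degrees $m_1\le\dots\le m_q$. These degrees are even, so the $x_i$ are cocycles. In degrees less than $k$ we have
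$$H^*(M;\Q)=\Q[x_1,\dots,x_q],$$
while $H^k(M;\Q)$ is the kernel of $d$ on $V^k$. Every $m_i$ is at most $n-2$, since $H^{n-1}(M)=0$ and the top class is decomposable. We choose the basis so that each $x_i$ is an integral class, and so that those of degree $2$ form a basis of $H^2(M;\Z)$. Choose maps $g_i:S^{m_i}\to X$ such that $g_i^*x_i\ne0$ and $g_i^*x_j=0$ for $j\ne i$.

\begin{lemma}\label{cases}
With rational coefficients, at least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] We have $k\le n-2$, and there are $f:S^k\to X$ and $u\in H^k(X)$ with $f^*u\neq0$.
\item[\textup{(b)}] We have $k\le n-3$ and $H^k(X)=0$. There are a map $f:S^k\to X$ and a polynomial $R=\sum_{i\in I}x_iR_i$ of degree $k+1$ in the $x$'s which is zero in $H^*(X)$ but not in $H^*(X\cup_fe^{k+1})$. Here $I=\{i: m_i\le n-k-1\}$, and each $R_i$ has positive degree.
\item[\textup{(c)}] There is $j\ne1$ such that $2m_j\le n$ and $x_j^2\in x_1H^*(M)$.
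\item[\textup{(d)}] We have $2m_1<n$ and $x_1^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H^*(M;\Q)$. Suppose first that $H^k\ne0$. Then $k\ne n-1$. If $k=n$, then $n$ is odd and $H$ has no odd classes below degree $n$, so Poincar\'e duality makes $M$ a rational homology sphere. Hence $k\le n-2$. Since $V^k$ is dual to $\pi_kM\otimes\Q$, we are in case (a).

Suppose now that $H^k=0$, and choose $0\neq v\in V^k$. Then $R=dv$ is a non-zero decomposable polynomial in the $x_i$, of degree $\delta=k+1$. Put $e=n-\delta$. The algebra $H$ is polynomial in degrees less than $\delta$, so multiplication by $x_1$ is injective on $H^a$ whenever $a+m_1<\delta$. By Poincar\'e duality,
\begin{equation}\label{onto}
H^b=x_1H^{b-m_1}\qquad\text{for } b>e+m_1 .
\end{equation}
As $M$ is not monogenic, $H/x_1H$ is non-zero in some positive degree $b$. This degree satisfies $m_1\le b\le e+m_1$, so $e\ge0$.

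If $R$ lies in the ideal generated by the $x_i$ with $m_i\le e$, then $e\ge2$ and $k\le n-3$. Choose $f:S^k\to X$ with $\langle v,f\rangle\ne0$. By \cite[\S13(d)]{FHT01}, the class of $R$ in $M\cup_fe^{k+1}$ is $\pm\langle v,f\rangle$ times the class of the new cell. The latter is non-zero because $H^k=0$. So (b) holds.

Otherwise $R$ contains a monomial $\mu$ all of whose variables have degree greater than $e$. Suppose that $\mu$ involves some $x_j$ with $j\ne1$. As $\mu$ is decomposable, $\delta\ge m_j+m_1$. As $x_j\notin x_1H$, we have $m_j\le e+m_1$ by \eqref{onto}. Therefore
$$2m_j\le e+m_1+m_j\le e+\delta=n .$$
Also $2m_j>e+m_1$, so $x_j^2\in x_1H$ by \eqref{onto}. This is case (c).

It remains to treat $\mu=x_1^a$, where $a\ge2$ and $m_1>e$. The degree $b$ found above satisfies $b\le e+m_1<2m_1\le\delta$. So there is a second generator $x_2$, and $m_2\le e+m_1$. Since $2m_2>e+m_1$, we have $x_2^2\in x_1H$, and (c) holds if $2m_2\le n$. If $2m_2>n$, then
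$$e+am_1=n<2m_2\le 2e+2m_1<e+3m_1 ,$$
so $a=2$ and $m_2>m_1$. Then $R$ is a multiple of $x_1^2$, and $n-2m_1=e\ge m_2-m_1>0$. This is case (d).
\end{proof}

\subsection{Sphere bundles}

We shall kill some of the classes $x_i$ by passing to sphere bundles. The following fact is standard.

\begin{lemma}\label{euler}
For each even $m\ge2$ there is an integer $\nu_m\ne0$, depending only on $m$ and $n$, with the following property. For every complex $Y$ of dimension at most $n$ and every $x\in H^m(Y;\Z)$, the class $\nu_mx$ is the Euler class of a complex vector bundle of rank $m/2$. We may take $\nu_2=1$.
\end{lemma}

\begin{proof}
The Chern classes define a map $BU(m/2)\to\prod_{j\le m/2}K(\Z,2j)$ whose fibre has finite homotopy groups. We want to lift a multiple of the inclusion of the last factor $K(\Z,m)$ over its $n$-skeleton. There are finitely many obstructions, and they lie in the reduced cohomology of $K(\Z,m)$ with finite coefficients. Multiplication by a prime $\ell$ on $K(\Z,m)$ is zero on reduced mod $\ell$ cohomology. So each obstruction is removed by precomposing with multiplication by a suitable non-zero integer.
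\end{proof}

Let $N$ be a closing of $X$, and let $I\subset\{1,\dots,q\}$. For $i\in I$ choose a bundle over $N$ with Euler class $\nu_{m_i}x_i$. Let $\pi:A\to N$ be the fibre product of the unit sphere bundles, with $A=N$ if $I$ is empty. The fibre is $\Phi=\prod_{i\in I}S^{m_i-1}$, and the dimension of $A$ does not depend on $N$. The manifold $A$ is simply connected, because the Euler classes of the circle factors form part of a basis of $H^2(N;\Z)$.

\begin{lemma}\label{bundle}
Suppose that $p$ divides none of the integers $\nu_{m_i}\langle x_i,g_i\rangle$ for $i\in I$. Then $\Omega\pi$ and the adjoints of the $g_i$ multiply to a $p$-local equivalence
$$\Omega A\times\prod_{i\in I}S^{m_i-1}\longrightarrow\Omega N .$$
Consequently, if $\Omega\pi$ lifts, then the top cell of $N$ is inert at $p$.
\end{lemma}

\begin{proof}
Consider the principal fibration $\Omega A\to\Omega N\to\Phi$. Up to sign, the $i$th generator of $H^*(\Phi)$ pulls back to the cohomology suspension of $\nu_{m_i}x_i$, which is primitive. Under the product of the adjoints of the $g_j$, it therefore pulls back further to $\pm\nu_{m_i}\langle x_i,g_i\rangle$ times the $i$th generator. So $\prod S^{m_i-1}\to\Omega N\to\Phi$ is a $p$-local equivalence, and the first statement follows. The adjoints of the $g_i$ lift. If $\Omega\pi$ lifts too, then an equivalence onto $\Omega N_{(p)}$ lifts, and hence so does the identity.
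\end{proof}

\subsection{Inertness of the top cell}

\begin{theorem}\label{uniform}
Suppose that $M$ is not monogenic. There is a finite set of primes $\Pi$ such that the top cell of every closing $N$ of $X$ is inert at every prime $p\notin\Pi$.
\end{theorem}

\begin{proof}
Choose a case of Lemma \ref{cases} which holds. Take $I$ to be empty in cases (a) and (d), the given set in case (b), and $\{1\}$ in case (c). Let $\pi:A\to N$ be the corresponding bundle. Place in $\Pi$
\begin{itemize}
\item the primes for which $H^*(X;\Z)$ has torsion;
\item the prime divisors of the integers $\nu_{m_i}\langle x_i,g_i\rangle$, for $1\le i\le q$;
\item the primes with $2p-3\le\dim A$.
\end{itemize}
Finitely many more primes are added below. None of these conditions involves the choice of $N$. Let $p\notin\Pi$, and take cohomology with coefficients in $\Zp$. Note that $\pi^*x_i=0$ for $i\in I$.

In each case we choose a sphere in $X$ and apply Lemma \ref{nbhd} to its image in $N$, obtaining $W$ and $r$. By Proposition \ref{criterion} and Lemma \ref{bundle}, it is enough to extend $r\pi$ from $A_W$ to $A$ after localizing the sphere at $p$. An extension up to homotopy suffices.

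\medskip
\noindent{\it Cases \textup{(a)} and \textup{(b)}.} We use the sphere $f:S^k\to X$. As $k$ is odd, the map $S^k_{(p)}\to K(\Zp,k)$ is an isomorphism on homotopy groups in degrees less than $k+2p-3$. So maps from $A$ or $A_W$ to $S^k_{(p)}$ are classified by $H^k$. Since $k\le n-2$, Lemma \ref{nbhd}(i) gives $H^k(W)\cong H^k(S^k)=\Zp$. It is therefore enough to find a generator $c\in H^k(W)$ such that $\pi^*c$ extends over $A$.

In case (a) we may take $u$ to be integral. Add to $\Pi$ the prime divisors of $\langle u,f\rangle$, and let $c$ be the restriction of $u$.

In case (b) we may take the $R_i$ to have integer coefficients. The class of $R$ in $H^{k+1}(X\cup_fe^{k+1};\Q)$ is a non-zero rational multiple of the class of the new cell. Add to $\Pi$ the primes at which this number is not a unit. For $i\in I$ the degree $k+1-m_i$ of $R_i$ is positive, and
$$2k-n+2\le k+1-m_i<k .$$
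By Lemma \ref{nbhd}(i), $R_i$ restricts to zero on $W$. So it is the image of a class $\widetilde R_i\in H^*(N,W)$. The class $\sum x_i\widetilde R_i\in H^{k+1}(N,W)$ maps to $R=0$ in $H^{k+1}(N)$. Hence
$$\sum_{i\in I}x_i\widetilde R_i=\partial c\qquad\text{for some } c\in H^k(W),$$
where $\partial$ is the coboundary.

Pull this equation back along $f:S^k\to W$ to the reduced cohomology of $N\cup_fe^{k+1}$. In degrees less than $k$ this space has the same cohomology as $N$, so the left hand side becomes the class of $R$. This is a unit times the class of the new cell, which has infinite order as $H^k(N)=0$. Thus $f^*c$ is a unit, and $c$ is a generator. Finally, in $H^{k+1}(A,A_W)$ we have
$$\partial\pi^*c=\sum_{i\in I}\pi^*x_i\cdot\pi^*\widetilde R_i=0 ,$$
so $\pi^*c$ extends over $A$.

\medskip
\noindent{\it Cases \textup{(c)} and \textup{(d)}.} Put $j=1$ in case (d). We use the sphere $f=g_j$, of even dimension $m=m_j\le n/2$. By Lemma \ref{nbhd}(i), $H^i(W)\cong H^i(S^m)$ for $i\ge2$.

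We claim that $\pi^*x_j^2=0$. In case (d) we have $x_1^2=0$ in $H^{2m}(X)=H^{2m}(N)$. In case (c) it suffices to show that $x_j^2\in x_1H^*(N)$. If $2m<n$, this is a statement about $X$ which is true rationally, so it holds once finitely many primes are added to $\Pi$. If $2m=n$, note that $\langle x_1,g_1\rangle$ is a unit. Poincar\'e duality then gives $H^n(N)=x_1H^{n-m_1}(N)$. This proves the claim.

Let $E$ be the fibre of the squaring map $K(\Zp,m)\to K(\Zp,2m)$. Since $p$ is odd, the natural map $S^m_{(p)}\to E$ is an isomorphism on homotopy groups in degrees less than $m+2p-3$. So we may replace the target $S^m_{(p)}$ by $E$.

Let $y\in H^m(W)$ be the pullback under $r$ of a generator of $H^m(S^m)$. By Lemma \ref{nbhd}(iii) it is a generator, so it is the restriction of $\lambda x_j$ for a unit $\lambda$. By the claim there is a map $\varphi:A\to E$ with primary class $\lambda\pi^*x_j$. The maps $\varphi|_{A_W}$ and $r\pi$ have the same primary class $\pi^*y$. Homotopy classes of maps $A_W\to E$ with this primary class are classified by the group
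\begin{equation}\label{indet}
H^{2m-1}(A_W)\big/\,2\,\pi^*y\cdot H^{m-1}(A_W)
\end{equation}
(cf.\ \cite{JaTh66}). It remains to show that this group is zero.

In case (d) we have $A_W=W$ and $H^{2m-1}(W)=0$. In case (c) the Euler class vanishes on $W$, because $g_j^*x_1=0$. The Gysin sequence then gives $H^{2m-1}(A_W)\cong H^{2m-m_1}(W)$, which is zero unless $m_1=m$. If $m_1=m$, it is generated by $\pi^*y\cdot z$, where $z\in H^{m-1}(A_W)$ restricts to a generator on the fibre. So \eqref{indet} vanishes, and $\varphi$ extends $r\pi$ up to homotopy.
\end{proof}

\subsection{Independence of the top cell}

\begin{theorem}\label{main}
There is a finite set of primes $\Pi$ such that $\Omega N\simeq_p\Omega M$ for every closing $N$ of $X$ and every $p\notin\Pi$. For every $j$, the groups $\pi_jN$ and $\pi_jM$ become isomorphic after inverting the primes in $\Pi$.
\end{theorem}

\begin{proof}
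Suppose that $M$ is not monogenic, and take $\Pi$ from Theorem \ref{uniform}. For $p\notin\Pi$, the manifolds $M$ and $N$ are the mapping cones of two maps $S^{n-1}\to X$ which are inert at $p$. By Theorem \ref{inertcancel}, $\Omega M\simeq_p\Omega N$.

Suppose that $M$ is monogenic, so that $H^*(M;\Q)=\Q[x]/(x^{s+1})$ with $|x|=m$ and $n=sm$. If $s=1$, then every closing is a $p$-local sphere, provided that $H^*(X;\Z)$ has no $p$-torsion. Let $s\ge2$, so that $m$ is even. Choose $x$ to be an integral class generating $H^m(X;\Z)$ modulo torsion, and choose $g:S^m\to X$ with $g^*x\neq0$. For all but finitely many $p$ we have $H^*(X;\Zp)=\Zp[x]/(x^s)$, and $\nu_m\langle x,g\rangle$ is a unit. For such $p$, Poincar\'e duality gives $H^*(N;\Zp)=\Zp[x]/(x^{s+1})$ for every closing $N$. The sphere bundle $A\to N$ with Euler class $\nu_mx$ is then a simply connected $\Zp$-homology sphere of dimension $n+m-1$. The proof of Lemma \ref{bundle} gives
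$$\Omega N\simeq_p\Omega S^{n+m-1}\times S^{m-1},$$
which does not depend on $N$.

The last statement follows because the homotopy groups of $M$ and $N$ are finitely generated and have isomorphic $p$-completions for all $p\notin\Pi$.
\end{proof}

To obtain Theorem A, fix one closing for each pair consisting of $n$ and a homotopy type of punctured $n$-manifolds. The resulting set $\Pi$ serves for any two closings.

\section{Applications and Examples}\label{apps}

\subsection{The loop space of the punctured manifold}

Theorem \ref{inertcancel} uses $M^\circ$ only through its loop space. So the hypothesis of Theorem A can be weakened to one which is also necessary.

\begin{cor}\label{iff}
Let $M$ and $N$ be closed simply connected $n$-manifolds, neither of them monogenic. For all but finitely many primes $p$,
$$\Omega M\simeq_p\Omega N\quad\text{if and only if}\quad\Omega M^\circ\simeq_p\Omega N^\circ .$$
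If both top cells are inert at every prime, then this holds for every $p$. If moreover $\Omega M^\circ\simeq\Omega N^\circ$, then $\pi_jM\cong\pi_jN$ for all $j$.
\end{cor}

\begin{proof}
Combine Theorems \ref{uniform} and \ref{inertcancel}, with $A=S^{n-1}$.
\end{proof}

In other words, at the primes where the top cell is inert, $\Omega M$ is the unique $p$-complete $H$-space which solves \eqref{eqn}.

\subsection{Connected sums}\label{sums}

When one summand has an inert top cell, Theriault \cite{Th24} has given a product decomposition of $\Omega(M\#N)$, and part (a) of Theorem C can then also be read off from it.

\begin{proof}[Proof of Theorem C]
For either choice of orientation, the punctured connected sum is homotopy equivalent to $M^\circ\vee N^\circ$. So (a) follows from Theorem A.

In (b) the two connected sums are not monogenic. By Corollary \ref{iff}, for all but finitely many $p$ it is enough to prove that
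$$\Omega(M^\circ\vee N^\circ)\simeq_p\Omega(M'^{\circ}\vee N^\circ)\quad\text{if and only if}\quad\Omega M^\circ\simeq_p\Omega M'^{\circ}.$$
Put $Z=\Omega N^\circ$ and $T(Y)=Z\times\Omega\Sigma(Y\wedge Z)$. Ganea's splitting of the loop space of a wedge gives
$$\Omega(M^\circ\vee N^\circ)\simeq\Omega M^\circ\times T(\Omega M^\circ),$$
and likewise for $M'$. Now apply Lemmas \ref{unique} and \ref{raises}(ii).
\end{proof}

\subsection{Two examples}

\begin{exam}\label{wild}
Every simply connected finite complex $K$ is a homotopy retract of a closed simply connected manifold $M$, namely the double of a regular neighbourhood of $K$ in a large Euclidean space. Take $K$ to be Anick's complex, whose loop space homology has torsion of every order \cite{An86}. Then at no prime is $\Omega M$ a product of spheres and loop spaces of spheres. So the manifolds covered by Theorem A need not admit a decomposition of the kind found in \cite{BaBa18}.
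\end{exam}

\begin{exam}\label{three}
The $3$-connected $8$-manifolds $V^8_{m,1}$ studied in \cite{BaBa18} all have punctured manifold $S^4$. It is shown there that $\pi_{10}V^8_{m,1}$ is zero when $m\equiv1\pmod 3$, and is $\pi_9S^3\cong\Z/3$ otherwise. So the set $\Pi$ in Theorem A must contain $3$ when $n=8$ and $M^\circ\simeq S^4$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{An86} D.~Anick, {\it A loop space whose homology has torsion of all orders}, Pacific J. Math. 123 (1986), 257--262.

\bibitem{Ba19} Sa.~Basu, {\it The homotopy type of the loops on $(n-1)$-connected $(2n+1)$-manifolds}, in Algebraic Topology and Related Topics, Springer, 2019, 1--25.

\bibitem{BaBa18} Sa.~Basu and So.~Basu, {\it Homotopy groups of highly connected manifolds}, Adv. Math. 337 (2018), 363--416.

\bibitem{BCHST} Sa.~Basu, S.~Chenery, R.~Huang, L.~Stanton and S.~Theriault, {\it Local inertness of Poincar\'e duality complexes}, arXiv:2608.17563.

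\bibitem{BeTh14} P.~Beben and S.~Theriault, {\it The loop space homotopy type of simply-connected four-manifolds and their generalizations}, Adv. Math. 262 (2014), 213--238.

\bibitem{BeTh22} P.~Beben and S.~Theriault, {\it Homotopy groups of highly connected Poincar\'e duality complexes}, Doc. Math. 27 (2022), 183--211.

\bibitem{BeWu15} P.~Beben and J.~Wu, {\it The homotopy type of a Poincar\'e duality complex after looping}, Proc. Edinb. Math. Soc. 58 (2015), 581--616.

\bibitem{DuLi05} H.~Duan and C.~Liang, {\it Circle bundles over $4$-manifolds}, Arch. Math. 85 (2005), 278--282.

\bibitem{FaNe62} E.~Fadell and L.~Neuwirth, {\it Configuration spaces}, Math. Scand. 10 (1962), 111--118.

\bibitem{FHT01} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, {\it Rational Homotopy Theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{FeTa92} Y.~F\'elix and D.~Tanr\'e, {\it Sur l'homologie de l'espace des lacets d'une vari\'et\'e compacte}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 617--627.

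\bibitem{Gr06} B.~Gray, {\it On decompositions in homotopy theory}, Trans. Amer. Math. Soc. 358 (2006), 3305--3328.

\bibitem{HaLe87} S.~Halperin and J.-M.~Lemaire, {\it Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987), 39--67.

\bibitem{HuTh22} R.~Huang and S.~Theriault, {\it Loop space decompositions of $(2n-2)$-connected $(4n-1)$-dimensional Poincar\'e duality complexes}, Res. Math. Sci. 9 (2022); arXiv:2106.08055.

\bibitem{JaTh66} I.~James and E.~Thomas, {\it Note on the classification of cross-sections}, Topology 4 (1966), 351--359.

\bibitem{RoSa72} C.~Rourke and B.~Sanderson, {\it Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{StTh25} L.~Stanton and S.~Theriault, {\it Loop spaces of $n$-dimensional Poincar\'e duality complexes whose $(n-1)$-skeleton is a co-$H$-space}, arXiv:2502.15385.

\bibitem{Th24} S.~Theriault, {\it Homotopy fibrations with a section after looping}, Mem. Amer. Math. Soc. 299 (2024); arXiv:2005.11570.

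\end{thebibliography}

\end{document}
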